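\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\title[Modular units over an arbitrary field]{The group of modular units for $\Gamma^1(N)$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\FF}_p}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\AH}{\mathrm{AH}}

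\begin{document}

\begin{abstract}
Streng determined the group of modular units on $X^1(N)$ over~$\QQ$. We determine it over every field, and for all the curves $X^1(M,N)$ between $X^1(N)$ and $X(N)$. The characteristic $p$ may divide~$N$, in which case the curves are Igusa curves.

Our first description concerns the analogue of the rational units. If $p\mid N$, then Streng's generators span a subgroup of index $\max\{1,(p-1)/2\}$, and the missing generator is a root of the Hasse invariant.

Our second description gives all units as infinite products. In positive characteristic the exponents need not be integers. For odd~$p$, denominators occur exactly when $p\mid N$ and $-1$ is not a power of $p$ modulo the prime-to-$p$ part of~$N$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $N\geq4$, a positive divisor $M$ of~$N$, and a field $K$ of characteristic $p\geq0$ containing a primitive $M$th root of unity. Write $N=p^sL$ with $p\nmid L$. For $p=0$ we put $L=N$ and read $\ZZ[1/p]$ as~$\ZZ$.

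Let $X=X^1(M,N)$ be the smooth projective model over $K$ of the curve that classifies triples $(E,P,Q)$. Here $E$ is an elliptic curve, $P$ and $Q$ are points of orders $N$ and~$M$, and the Weil pairing of $(N/M)P$ and $Q$ is a fixed primitive $M$th root of unity. For $M=1$ this is $X^1(N)$, also written $X_1(N)$, and for $M=N$ it is~$X(N)$. If $p\mid N$, then $X$ is an \emph{Igusa curve}. A \emph{modular unit} is an element of $K(X)^*$ whose zeros and poles are cusps. We determine the group of modular units for all $M$, $N$ and~$K$.

Take $M=1$ first. Every pair $(E,P)$ has a unique Tate normal form
\begin{equation}\label{eq:tate}
Y^2+(1-C)XY-BY=X^3-BX^2,\qquad P=(0,0).
\end{equation}
Let $D$ be its discriminant, and let $F_k\in\ZZ[B,C]$ be a primitive polynomial defining $Y^1(k)$ in the $B,C$-plane. Write $b,c,d,f_k$ for the resulting functions on~$X$. For $K=\QQ$, Streng~\cite{Streng} proved the conjecture of Derickx and Van Hoeij~\cite{DvH} that
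\begin{equation}\label{eq:basis}
b,\ d,\ f_4,\ f_5,\ \ldots,\ f_{\lfloor N/2\rfloor+1}
\end{equation}
is a basis of the modular units modulo constants.

Over other fields the rank is usually larger, so we first single out the analogue of the rational units. At a geometric cusp, $E$ becomes a Tate curve with parameter $q$, and $P$ becomes a root of unity times~$q^{i/N}$. We call $\pm i\in\ZZ/N\ZZ$ the \emph{type} of the cusp. Over~$\QQ$, the cusps of one type form one Galois orbit. If $p\mid N$, then the Hasse invariant of \eqref{eq:tate} has a $(p-1)$st root $u\in K(X)$. We call $f\in K(X)^*$ \emph{balanced} if its order in $q$ at a cusp depends only on the type, and if away from the cusps its divisor is zero (for $p\nmid N$) or a rational multiple of the divisor of $d/u^{12}$ (for $p\mid N$).

\begin{theorem}\label{thm:one}
Let $M=1$. Let $\mathcal B$ be the group of balanced functions, and let $\mathcal F$ be generated by $K^*$ and~\eqref{eq:basis}.
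\begin{enumerate}
\item If $p\nmid N$, then \eqref{eq:basis} is a basis of $\mathcal B/K^*$.
\item If $p\mid N$, then $\mathcal B$ is generated by $\mathcal F$ and~$u$, and
\[[\mathcal B:\mathcal F]=\max\{1,(p-1)/2\}.\]
The rank of $\mathcal B/K^*$ is the number of positive integers $k\leq N/2$ prime to~$p$.
\end{enumerate}
\end{theorem}

To describe all units, we use infinite products. Fix a ring homomorphism $\overline\ZZ\to\overline K$, and let $\zeta(y)$ be the image of $\exp(2\pi iy)$ for $y\in\QQ$. Put $x=q^{1/N}$. Evaluation at the Tate curve with $P=x$ and $Q=\zeta(1/M)$ embeds $K(X)$ in $K((x))$. We index the $N$-torsion points $\zeta(a_2)q^{a_1}$ of the Tate curve by
\[A=\tfrac1N\ZZ/\ZZ\times\tfrac1L\ZZ/\ZZ,\qquad\text{so that}\quad P=(\tfrac1N,0),\quad Q=(0,\tfrac1M).\]
Let $\BB(y)=\{y\}^2-\{y\}+\frac16$. For $a=(a_1,a_2)\in A$ with $0<a_1\leq1$, and for $e:A\to\QQ$, let
\[G_a=q^{\BB(a_1)/4}\prod_{i\geq0}\bigl(1-\zeta(a_2)q^{a_1+i}\bigr),\qquad G^e=\prod_{a\in A}G_a^{e(a)}.\]
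Rational exponents make sense because the Puiseux series over $\overline K$ with leading coefficient~$1$ form a uniquely divisible group. We have $G_0=\eta$, and for $a\neq0$ the product $H_a=G_aG_{-a}$ is a Siegel function divided by its leading coefficient.

For a prime $\ell\mid N$ and a function $\psi:A\to\QQ$ supported on $\ell A$, put
\[r_{\ell,\psi}(a)=\psi(a)-\psi(\ell a)\quad(\ell\neq p),\qquad r_{p,\psi}(a)=\psi(a)-p\,\psi(pa).\]
Let $\cR$ be the $\QQ$-span of these \emph{distribution relations}. Let $A_\ell$ be the $\ell$-primary part of~$A$, and $a^{(\ell)}$ the component of $a$ in it. We call $e$ \emph{normalised} if, for each $\ell\mid N$, the value $e(a)$ does not change when a component $a^{(\ell)}\in\ell A_\ell$ is replaced by~$P^{(\ell)}$. Each class modulo $\cR$ contains exactly one normalised function (Lemma~\ref{lem:normal}). Put $e^-(a)=e(-a)$ and
\[w(e)=e(0)-p\sum_{0\neq a\in A_p}\frac{e(a)}{\ord(a)^2},\qquad o_{i,j}(e)=\frac14\sum_{a\in A}e(a)\BB(ia_1+ja_2).\]
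The first sum is empty if $p\nmid N$.

For $p>0$ we need one more definition. Let $W$ be the ring of Witt vectors of~$\Fbar$, with Teichm\"uller lift~$[\,\cdot\,]$. Let $\tilde e(a)=\sum_{i\geq0}p^ie(p^ia)$, a $p$-adic sum with a rational value. For integers $j,r$ and $m>0$ prime to~$p$, and $g,h$ prime to~$pN$, put
\[\Phi(j,r)=j\sum_{a_2}\tilde e(\tfrac jN,a_2)[\zeta(ra_2)]\in W[\tfrac1p]/W,\qquad\Theta_m(g,h)=\sum_{\substack{jr=m\\ j,r>0}}\Phi(gj,hr).\]
These functions are periodic in both arguments. We call $\Theta_m$ \emph{alternating} if $\Theta_m(g,g)=0$ and $\Theta_m(g,h)=-\Theta_m(h,g)$ for all $g,h$.

\begin{theorem}\label{thm:two}
Let $\Lambda$ be the group of normalised functions $e:A\to\ZZ[1/p]$ such that
\begin{itemize}
\item[(a)] $e(a_1+Ma_2,a_2)=e(a_1,a_2)=e(a_1,\sigma a_2)$ for all $\sigma$ in the subgroup $\mathrm{Gal}(K(\mu_L)/K)$ of $(\ZZ/L\ZZ)^*$;
\item[(b)] $e-e^-\in\cR$ and $w(e)=0$;
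\item[(c)] $No_{1,0}(e)\in\ZZ$, and $No_{1,1}(e)$ and $Mo_{L,1}(e)$ are in $\ZZ[1/p]$;
\item[(d)] if $p>0$, then $\Theta_m$ is alternating for all $m\mid L^2$.
\end{itemize}
Then $e\mapsto G^e$ is an isomorphism from $\Lambda$ to the group of modular units on $X^1(M,N)$ over~$K$, modulo~$K^*$.
\end{theorem}

Condition (d) is automatic if $e$ is integer-valued. One could expect, as in characteristic zero, that all elements of $\Lambda$ are integer-valued. This is false.

\begin{theorem}\label{thm:three}
Let $p>0$ and $\mathcal E=\Lambda/(\Lambda\cap\ZZ^A)$.
\begin{enumerate}
\item The group $\mathcal E$ is killed by the $p$-part of $\mathrm{lcm}(2,N)$.
\item Let $p$ be odd. If $-1$ is a power of $p$ modulo~$L$, then $\mathcal E=0$. Otherwise $\mathcal E$ has exponent exactly~$p^s$.
\item If $p=2$, $M=1$ and $N$ is prime, then $\mathcal E\cong(\ZZ/2\ZZ)^{\rho-1}$, where $\rho$ is the index of $\langle-1,2\rangle$ in $(\ZZ/N\ZZ)^*$.
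\end{enumerate}
\end{theorem}

For example, fractional exponents are needed on $X^1(20)$ over $\FF_5$ and on $X^1(17)$ over~$\FF_2$. For $p=2$ and general $M,N$, Theorem~\ref{thm:two} describes $\mathcal E$ by finitely many linear conditions, but we have no closed formula for it.

\begin{remark}
Kubert and Lang~\cite[Chapter~4]{KL} describe the units of $X(N)$ over $\CC$ up to $2$-power index, and Kubert~\cite{Kubert} treats the missing square roots. These square roots are the reason that (b) asks for evenness only modulo~$\cR$. We claim no novelty for $X(N)$ over~$\CC$, but we include a proof in the form that we need. On $X^1(N)$ over~$\CC$, bases were given by Yang~\cite{Yang} for the units supported on certain cusps, and by Lupoian~\cite{Lupoian} for prime~$N$.
\end{remark}

\begin{remark}
Part~(1) of Theorem~\ref{thm:one} also follows from Streng's theorem and the injectivity of reduction on $J_1(N)(\QQ)_{\mathrm{tors}}$. That injectivity is classical for odd~$p$, and is due to Najman, Nie, Wei, Zhu and Zou~\cite[Theorem~1.6]{NNWZZ} for $p=2$. We do not use it. It does not extend to the full cuspidal group (Corollary~\ref{cor:two}).

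Cuspidal divisor classes on Igusa curves occur in the work of Mazur and Wiles~\cite{MW}, but we know of no earlier determination of the units of these curves. The second case of Theorem~\ref{thm:three}(2) occurs exactly when some odd character $\chi$ modulo $L$ has $\chi(p)=1$. This is the familiar condition for a trivial zero of a $p$-adic $L$-function, and for two Eisenstein families to meet in weight one; see~\cite{BDP}.
\end{remark}

\subsection{Methods and outline}

Section~\ref{sec:functions} sets up the curves and the functions. Section~\ref{sec:zero} treats characteristic zero. Like \cite{Streng}, it follows Kubert and Lang in combining bounded denominators with Gauss' Lemma. For the converse it uses the unbounded denominators theorem~\cite{CDT}, which is also applied to roots of modular functions in~\cite{NNWZZ}.

In characteristic~$p$, power series cannot detect $\ell$th powers for $\ell\neq p$. In Section~\ref{sec:relating} we therefore copy a unit to every component of the special fibre of $X(n)$ and lift a $p$-power of it to characteristic zero. The $p$th roots are then found with the Artin--Hasse exponential. Section~\ref{sec:proofs} proves the three theorems, and Section~\ref{sec:bonus} gives two consequences for cuspidal class groups.

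\section{The curves and functions in the theorems}\label{sec:functions}

\subsection{The Tate normal form and the Hasse invariant}\label{sec:tate}

As a subfield of $K((x))$, the field $K(X)$ is generated by $b$, $c$ and, if $M>1$, the coordinates of $Q$ on~\eqref{eq:tate}.

Write $H_k=H_{kP}$. Let $S$ be the group of products $\prod_{1\leq k\leq N/2}H_k^{\epsilon(k)}$ with integer exponents such that $12\mid\sum\epsilon(k)$ and $\gcd(2,N)N\mid\sum k^2\epsilon(k)$. For $K=\QQ$ we have $\mathcal F=\QQ^*S$ by \cite[Theorems 1.1 and~1.2]{Streng}. Let $P_k\in\ZZ[B,C]$ be the $k$th division polynomial of \eqref{eq:tate} at~$P$, so that $P_2=-B$, $P_4=CB^5$ and $F_k\mid P_k$. By \cite[Lemma~3.3]{Streng}, we have for $N\nmid k$
\[P_k(b,c)=(H_1^2H_3H_2^{-3})^{k^2-1}H_k/H_1,\qquad d=(H_1^3H_3H_2^{-3})^{12}.\]
Hence $c\in\ZZ((x))$, the functions \eqref{eq:basis} lie in $\ZZ((x))^*$, and
\begin{equation}\label{eq:b}
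b=\pm x+O(x^2).
\end{equation}
So \eqref{eq:basis} generates $S$ up to signs. The Tate normal form commutes with reduction, because $P$ keeps its order. We conclude that $\mathcal F=K^*S$ for every~$K$.

Let $p>0$. Passing from the Tate curve to \eqref{eq:tate} multiplies the values of weight $k$ forms by the $k$th power of some element of $\FF_p((x))$. By the formula for~$d$, that element is in $\FF_p^*\cdot u$, where
\begin{equation}\label{eq:u}
u=H_1^3H_3H_2^{-3}\eta^{-2}.
\end{equation}
The Tate curve has Hasse invariant~$1$, so \eqref{eq:tate} has Hasse invariant~$u^{p-1}$. If $p\mid N$, then $u\in K(X)$, since a rational point of order $p$ makes the Hasse invariant a $(p-1)$st power \cite[Section~12.8]{KM}. Note that $d/u^{12}=\eta^{24}$.

\subsection{Distribution relations}

The next lemma is a variant of Kubert's theorem~\cite{KubertDist} that the universal ordinary distribution is free.

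\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item For $e\in\cR$ we have $G^e=1$ and $w(e)=0$.
\item If $p\mid N$, then every linear form on $\QQ^{A_p}$ that is invariant under $\ZZ_p^*$ and kills the $r_{p,\psi}$ is a multiple of~$w$.
\item Every $e:A\to\QQ$ is congruent modulo $\cR$ to a unique normalised function, which is integer-valued if $e$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $1-y^\ell=\prod_{\xi^\ell=1}(1-\xi y)$ for $\ell\neq p$, and $1-y^p=(1-y)^p$. Together with $\BB(\ell y)=\ell\sum_{i\bmod\ell}\BB(y+i/\ell)$, this gives $G^e=1$. Consider a linear form supported on~$A_p$, with weight $\nu_i$ at the points of order~$p^i$. It kills $r_{\ell,\psi}$ for $\ell\neq p$. If $p\mid N$, it kills the $r_{p,\psi}$ if and only if $\nu_0=p\nu_0+p(p-1)\nu_1$ and $\nu_i=p^2\nu_{i+1}$ for $0<i<s$. This means that it equals~$\nu_0w$, so (1) and~(2) follow.

For~(3), a \emph{cell} of $A_\ell$ is a non-zero point or a subgroup~$\ell^iA_\ell$. Its \emph{depth} is the largest $i\leq v_\ell(N)$ such that it lies in~$\ell^iA_\ell$. The \emph{good} cells are $A_\ell$ and the points outside $\ell A_\ell\cup\{P^{(\ell)}\}$. The indicator functions of products of cells span~$\ZZ^A$, and those of products of good cells form a basis of the normalised functions.

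Take a product of cells. If its $\ell$-factor lies in $\ell A_\ell$, then a relation replaces it by its preimage under~$\ell$, with multiplicity $1$ or~$p$. This preimage is a disjoint union of products with the same number of non-zero point factors and smaller total depth. If its $\ell$-factor is $P^{(\ell)}$, then write that point as $A_\ell$ minus $\ell A_\ell$ minus the good points. The process ends, by lexicographic induction on the number of non-zero point factors, the total depth, and the number of factors~$P^{(\ell)}$. This proves existence and integrality.

For uniqueness, decompose $\CC^A=\bigotimes_\ell\CC^{A_\ell}$ under $(\ZZ/N\ZZ)^*$. The eigenspace of $\chi=\prod\chi_\ell$ is $\bigotimes_\ell(\CC^{A_\ell})_{\chi_\ell}$, and multiplication by $\ell$ acts by scalars on the factors other than the $\ell$th. So the quotient by the relations is a tensor product of cokernels of maps $(\CC^{\ell A_\ell})_{\chi_\ell}\to(\CC^{A_\ell})_{\chi_\ell}$. Summing over~$\chi$, we get $\dim\QQ^A/\cR\geq\prod_\ell(\#A_\ell-\#\ell A_\ell)$. This is the number of products of good cells.
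\end{proof}

All automorphisms of $A$ preserve~$\cR$. Those that fix $P$ commute with normalisation.

\subsection{Full level structure}\label{sec:full}

From here until the end of Section~\ref{sec:relating}, let $K=\CC$ or $K=\Fbar$. Let $n=p^tn'$ be a multiple of $N$ with $p\nmid n'$ and $n'\geq3$, and with $n=n'$ if $p\nmid N$. For $K=\CC$, put $X_n=X(n)$ and $\cG_n=\SL_2(\ZZ/n\ZZ)$.

For $K=\Fbar$, let $\cO=W[\mu_n]$, embedded in $\CC$ compatibly with~$\zeta$. Let $\cX$ be the Katz--Mazur model of $X(n)$ over~$\cO$. We use the following facts from \cite[Chapters 10, 12 and~13, in particular Theorem~13.7.6]{KM}.
\begin{itemize}
\item The scheme $\cX$ is regular, projective and flat. Its cusps are disjoint sections in the smooth locus, with formal parameter~$q^{1/n}$.
\item The special fibre is reduced. Its components are smooth, are permuted transitively by $\SL_2(\ZZ/p^t\ZZ)$, and meet only at supersingular points. Above each supersingular point of $X(n')_K$ there is exactly one point, and it lies on all components.
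\item Let $X_n$ be the component through~$\infty$. Its stabiliser consists of the matrices that are upper triangular modulo~$p^t$. Its ordinary points classify curves $E$ with an isomorphism $\frac1n\ZZ/\ZZ\times\frac1{n'}\ZZ/\ZZ\to E[n](K)$, with fixed Weil pairing on $E[n']$. If $t>0$, it has degree $p^{2t-1}(p-1)$ over $X(n')_K$.
\item The Hasse invariant $\mathrm{Ha}$ has simple zeros on $X(n')_K$.
\end{itemize}
A modular function of level $n$ with expansion in $\cO((q^{1/n}))^*$ restricts to the function on $X_n$ that has the reduced expansion. Let $\cG_n=\SL_2(\ZZ/n'\ZZ)\times(\ZZ/p^t\ZZ)^*$ be the group of matrices that are diagonal modulo~$p^t$.

In both cases $\cG_n$ acts on~$X_n$, transitively on the cusps, and it acts on $A$ from the right. Put $e^\gamma(a)=e(a\gamma^{-1})$.

For $p>0$, write $\hat A=(\frac1N\ZZ/\ZZ)^2$ and $\hat\cR$ for the complex versions of $A$ and~$\cR$. Let $\pi:\hat A\to A$ delete the $p$-primary part of~$a_2$, and let $\pi_*$ be summation over the fibres of~$\pi$. The complex product $G_a$ reduces to $G_{\pi(a)}$. Moreover $\pi_*r_{\ell,\psi}=r_{\ell,\pi_*\psi}$ for all $\ell\mid N$, so $\pi_*\hat\cR\subset\cR$.

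\begin{lemma}\label{lem:action}
Suppose that $e-e^-\in\cR$, that $e(0)=0$ if $p\nmid N$, and that $G^e\in K(X_n)$.
\begin{enumerate}
\item For $\gamma\in\cG_n$ we have $G^e\circ\gamma\in K^*G^{e^\gamma}$. The order of this function in $q$ is $\frac14\sum_ae(a)\BB((a\gamma)_1)$.
\item If $p\nmid N$, then $G^e$ is a modular unit. If $p\mid N$, then it has order $-\frac12p^{2t-1}w(e)$ at each supersingular point, and its other zeros and poles are cusps.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $G^{2e}=\prod H_a^{e(a)}$, where $H_0=\eta^2$. Over~$\CC$, the $12N$th powers of the Siegel functions $g_a$ are modular units of level~$N$, and $g_a^{12N}\circ\gamma=g_{a\gamma}^{12N}$ \cite[Chapter~2]{KL}. This settles $K=\CC$. For $p>0$, each $a$ that occurs has a non-zero lift $\hat a\in\hat A$, so (1) follows by reduction.

The vertical components of the divisor of $H_{\hat a}^{12N}$ differ from~$X_n$, so they meet $X_n$ only at supersingular points. If $a\notin A_p$, then there are none. Indeed, the leading coefficient of $g_{\hat a\gamma}$ is a root of unity, possibly multiplied by $1-\xi$ with $\xi$ a root of unity of the same order as~$\hat a$, and so it is a unit of~$\cO$.

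Let $p\mid N$. As $(\ZZ/p^t\ZZ)^*$ fixes each supersingular point, Lemma~\ref{lem:normal}(2) shows that the order of $G^{2e}$ there is $w(e)$ times that of~$\eta^2$. The latter is $-p^{2t-1}$, because $\eta^{24(p-1)}$ is the expansion of $\Delta^{p-1}/\mathrm{Ha}^{12}$.
\end{proof}

Let $\Gamma\subset\cG_n$ be the stabiliser of $P$ and~$Q$.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item We have $K(X)\subset K(X_n)^\Gamma$, with equality if $p=0$. If $p>0$, $f\in K((x))$ and $f^{p^i}\in K(X_n)^\Gamma$, then $f\in K(X)$.
\item Let $e$ be as in Lemma~\ref{lem:action}, with $e(a_1+Ma_2,a_2)=e(a_1,a_2)$. Then $G^e$ is $\Gamma$-invariant if and only if $No_{1,0}(e)$, $No_{1,1}(e)$ and $Mo_{L,1}(e)$ are in $\ZZ[1/p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the moduli interpretation, the general fibre of $X_n\to X$ is one $\Gamma$-orbit. So $K(X_n)^\Gamma$ is purely inseparable over~$K(X)$. By~\eqref{eq:b}, the function $b$ is a separating variable for both $K(X)$ and $K((x))$. An element of $K(X)$ that is a $p$th power in $K((x))$ is killed by $\partial/\partial b$, so it is a $p$th power in~$K(X)$. This proves~(1).

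In~(2), the group $\Gamma$ fixes~$e$, so it acts on $G^e$ by a character with values in~$K^*$. This character is trivial on the $p$-group $\Gamma\cap(\ZZ/p^t\ZZ)^*$. We claim that $\Gamma\cap\SL_2(\ZZ/n'\ZZ)$ is generated by
\[\begin{pmatrix}1&N\\0&1\end{pmatrix},\qquad\begin{pmatrix}1-N&N\\-N&1+N\end{pmatrix},\qquad\begin{pmatrix}1&0\\-M&1\end{pmatrix}.\]
The $\ell$-component of each of these matrices is a power of it, so we may work modulo a power of one prime~$\ell$. If $\ell\nmid N$, then the first and third generate~$\SL_2$. If $\ell\mid N$, then each element of $\Gamma$ is a power of the third, times $\mathrm{diag}(\alpha,\alpha^{-1})$, times a power of the first, where $\alpha\equiv1\bmod N$ is its top left entry. The powers of the second matrix realise every such~$\alpha$, which proves the claim.

Let $T=\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}\in\SL_2(\ZZ/n'\ZZ)$. It acts on expansions by $q^y\mapsto\zeta(y)q^y$. The three generators are $\gamma T^\omega\gamma^{-1}$ with $\omega=N,N,M$, where $\gamma$ has first column $(1,0)$, $(1,1)$, $(0,1)$ modulo $n'$ and component $1,1,L$ in $(\ZZ/p^t\ZZ)^*$. Then $(a\gamma)_1$ is $a_1$, $a_1+a_2$, $La_1+a_2$. By Lemma~\ref{lem:action}(1), the values of the character are the values of $\zeta$ at the three given numbers. Finally, $\zeta(y)=1$ if and only if $y\in\ZZ[1/p]$.
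\end{proof}

\section{Gauss' Lemma and roots in characteristic zero}\label{sec:zero}

In this section $K=\CC$. We use three known results.
\begin{itemize}
\item Every modular unit of level $N$ lies in $\CC^*G^e$ for some even $e:A\to\QQ$ with $e(0)=0$ \cite[Chapter~2, \S3]{KL}.
\item A modular unit for a congruence subgroup, with coefficients in a number field, has bounded denominators. This follows from \cite[Theorem~3.52]{Shimura} after multiplying by a power of~$\Delta$.
\item A modular function for a finite index subgroup of $\SL_2(\ZZ)$ that is holomorphic on the upper half plane and has coefficients in $\ZZ$ is invariant under a congruence subgroup. This follows from \cite[Theorem~1.0.1]{CDT} in the same way.
\end{itemize}

\begin{proposition}\label{prop:zero}
For $e:A\to\QQ$ satisfying~(b), the following are equivalent.
\begin{enumerate}
\item $G^e$ is a modular function for a congruence subgroup.
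\item The coefficients of $G^e$ are algebraic integers.
\item $e\in\ZZ^A+\cR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (3) implies~(2). Assume~(2). The Galois conjugates of $G^e$ have the same form. Each has a power that is a modular unit, so each is a modular function for a finite index subgroup. For $\xi\in\mu_N$, the coefficientwise trace of $\xi G^e$ from $\QQ(\mu_N)$ to $\QQ$ has integer coefficients, so it is invariant under a congruence subgroup. As $G^e$ is a linear combination of these traces, we get~(1).

Assume~(1). For each $\gamma\in\SL_2(\ZZ)$, the series $G^{e^\gamma}$ has bounded denominators, and some power of it is integral with leading coefficient~$1$. At each prime of $\QQ(\mu_N)$, the minimal valuation of the coefficients is additive, by Gauss' Lemma. So $e$ lies in
\[\mathcal I=\{e\in\QQ^A:\text{all $G^{e^\gamma}$ have integral coefficients}\}.\]
This group contains $\ZZ^A+\cR$. We prove equality by induction on the largest order $\nu$ of a point in the support of $e\in\mathcal I$. If $\nu=1$, then $-e(0)$ is a coefficient of~$G^e$, and we are done. Let $\nu>1$. The term of $G^e$ that is $q^{1/\nu}$ times the leading term shows that
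\begin{equation}\label{eq:first}
\sum_{a_2\in\frac1\nu\ZZ/\ZZ}e(\tfrac1\nu,a_2)\exp(2\pi ia_2)\in\ZZ[\mu_\nu].
\end{equation}

Let $z$ have order~$\nu$. For each prime $\ell\mid\nu$, let $y_\ell\in A[\ell]$ be such that $z+y_\ell$ has order~$\nu$. We claim that
\begin{equation}\label{eq:difference}
\sum_I(-1)^{\#I}e\Bigl(z+\sum_{\ell\in I}y_\ell\Bigr)\in\ZZ,
\end{equation}
where $I$ runs over the sets of primes dividing~$\nu$.

Suppose first that no $y_\ell$ is in~$\langle z\rangle$. Acting by $\SL_2(\ZZ)$, we may assume that $z=(1/\nu,0)$ and that each $y_\ell$ has first coordinate~$0$. Then \eqref{eq:difference} is an integral linear form in $e(1/\nu,\cdot)\in\QQ[\frac1\nu\ZZ/\ZZ]$. It kills the sums over cosets of subgroups of prime order, and these span the kernel of the map to $\QQ(\mu_\nu)$. So it factors through a map $\QQ(\mu_\nu)\to\QQ$ that sends $\ZZ[\mu_\nu]$ to~$\ZZ$, and \eqref{eq:first} gives the claim.

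If $y_\ell\in\langle z\rangle$, then choose $y\in A[\ell]\setminus\langle z\rangle$. The step from $z$ to $z+y_\ell$ is the step from $z$ to $z+y$ minus the step from $z+y_\ell$ to $z+y$. As $\langle z+y_\ell\rangle=\langle z\rangle$, this lowers the number of such primes~$\ell$. The claim follows.

Let $Z$ be the set of points of order~$\nu$. For $\ell\mid\nu$, group the $\ell$-components of points of $Z$ by their image under multiplication by~$\ell$, and choose a representative of each class. Let $T_\ell$ act on $\QQ^Z$ by replacing the $\ell$-component of the argument by its representative. The $T_\ell$ commute, and $\prod_\ell(1-T_\ell)e|_Z$ is integer-valued by~\eqref{eq:difference}. It differs from $e|_Z$ by a sum of functions in the images of the~$T_\ell$. A function in the image of $T_\ell$ is the restriction to $Z$ of some $r_{\ell,\psi}$ with $\psi$ supported on points of order~$\nu/\ell$. Such a relation is supported on points of order dividing~$\nu$. So we can lower $\nu$ by subtracting an element of $\ZZ^A+\cR$.
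\end{proof}

\section{Relating the characteristics}\label{sec:relating}

In this section $K=\Fbar$.

\subsection{Lifting units}

\begin{proposition}\label{prop:lift}
Suppose that $p\nmid n/N$. Let $f$ be a modular unit on $X_n$ whose divisor is invariant under~$\Gamma(N)$. Then $f\in K^*G^e$ for some $e:A\to\ZZ[1/p]$ satisfying~(b).
\end{proposition}
\begin{proof}
For each component of the special fibre $\cX_K$, choose $\gamma\in\SL_2(\ZZ/p^t\ZZ)$ that maps it to~$X_n$, and put the function $f\circ\gamma$ on it. This gives a rational function $\bar f$ on~$\cX_K$. The $\gamma$ fix each supersingular point~$\xi$, so $\bar f$ takes the value $f(\xi)\neq0$ on every branch through~$\xi$.

The local ring of $\cX_K$ at $\xi$ is reduced, so it contains a power of the Jacobson radical of its normalisation. For large~$i$, the function
\[\bar f^{p^i}=f(\xi)^{p^i}+(\bar f-f(\xi))^{p^i}\]
is therefore a unit of that local ring. Thus $\bar f^{p^i}$ is invertible away from the cusps. Lift its divisor to a combination $\mathcal D$ of the cuspidal sections of~$\cX$. The class of $\mathcal D$ is in the kernel of $\mathrm{Pic}(\cX)\to\mathrm{Pic}(\cX_K)$.

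By the Manin--Drinfeld theorem, a multiple of $\mathcal D$ is linearly equivalent to a vertical divisor. That divisor has degree $0$ on every component, so it is a multiple of the reduced fibre $\cX_K$, which is principal. Hence the class of $\mathcal D$ is torsion. The kernel above has no torsion prime to~$p$, since $\mathrm{Pic}(\cX)$ is the inverse limit of the Picard groups of the thickenings of~$\cX_K$, and the kernel at each step is killed by~$p$. After increasing~$i$, we get $\mathcal D=\mathrm{div}(g)$, and $g$ restricts on $X_n$ to a constant times~$f^{p^i}$.

The group $\Gamma(N)$ acts through $\SL_2(\ZZ/n'\ZZ)$, which commutes with the~$\gamma$. So it preserves~$\mathcal D$, and a power of $g$ is a modular unit of level~$N$. By Section~\ref{sec:zero}, we have $g\in\cO^*G^{\hat e}$ with $\hat e:\hat A\to\ZZ$, $\hat e-\hat e^-\in\hat\cR$ and $\hat e(0)=0$. Take $e=p^{-i}\pi_*\hat e$. Then $w(e)=0$ is clear if $p\nmid N$, and follows from Lemma~\ref{lem:action}(2) if $p\mid N$.
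\end{proof}

\subsection{Lifting exponents}

\begin{lemma}\label{lem:section}
Let $p\mid N$, and let $e:A\to\ZZ[1/p]$ satisfy~(b). Then $e=\pi_*\hat e$ for some $\hat e:\hat A\to\ZZ[1/p]$ with $\hat e-\hat e^-\in\hat\cR$ and $\hat e(0)=0$.
\end{lemma}
\begin{proof}
Define $\kappa:\ZZ_p^2\to\ZZ_p$ by $\kappa(y_1,y_2)=y_1$ if $|y_1|\geq|y_2|$, and $\kappa(y_1,y_2)=y_2$ otherwise. It commutes with scalars and preserves congruences modulo every~$p^i$. Also $\kappa^{-1}(p\ZZ_p)=p\ZZ_p^2$.

A function $\phi$ on $A_p$ or $\hat A_p$ has a Fourier transform $\phi^\vee(y)=\sum_a\phi(a)\exp(2\pi i\,a\cdot y)$ on $\ZZ_p$ or~$\ZZ_p^2$. For $\phi:A_p\to\ZZ[1/p]$, define $\iota\phi$ on $\hat A_p$ by $(\iota\phi)^\vee=\phi^\vee\circ\kappa$. As $\kappa$ commutes with~$\ZZ_p^*$, so does~$\iota$. For the same reason the values of $\iota\phi$ are Galois-invariant, so they lie in $\ZZ[1/p]$. From $\kappa(y,0)=y$ we get $\pi_*\iota\phi=\phi$.

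If $\psi$ is supported on $pA_p$, then $\iota\psi$ is supported on~$p\hat A_p$. The transform of $p\psi(p\,\cdot)$ is $p^2\psi^\vee(y/p)$ on $p\ZZ_p$ and zero elsewhere. That of $(\iota\psi)(p\,\cdot)$ is $p^2(\iota\psi)^\vee(y/p)$ on $p\ZZ_p^2$ and zero elsewhere. Hence $\iota(p\psi(p\,\cdot))=(\iota\psi)(p\,\cdot)$.

Extend $\iota$ to functions on $A$ by acting only on the $p$-component. Then $\iota$ commutes with $-1$ and maps $\cR$ to~$\hat\cR$. It fixes the indicator function $\delta_0$ of~$0$, so $(\iota e)(0)=w(e)$ by Lemma~\ref{lem:normal}(2). Take $\hat e=\iota e$.
\end{proof}

\subsection{Taking $p$th roots}

Write $f^*$ for a series $f$ divided by its leading term.

\begin{proposition}\label{prop:roots}
Let $e:A\to\QQ$. The $\Theta_m$ depend only on $e$ modulo~$\cR$.
\begin{enumerate}
\item We have $(G^e)^*\in K[[x]]$ if and only if (d) holds. In that case $\Theta_m$ is alternating for all $m$ prime to~$p$.
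\item If $e$ satisfies~(b), then all $\Theta_m$ vanish if and only if $e\in\ZZ_{(p)}^A+\cR$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\varphi$ be the Frobenius of~$W$, and put $\AH(\lambda,y)=\exp(-\sum_{i\geq0}\varphi^i(\lambda)y^{p^i}/p^i)$. For $\lambda=\sum p^i[\alpha_i]\in W$, this is the product of the series $\AH(1,[\alpha_i]y)^{p^i}$. These are integral by the theorem of Artin and Hasse, and reduce to $1-(\alpha_iy)^{p^i}+\cdots$. So
\begin{equation}\label{eq:AH}
\prod_{p\nmid m}W\longrightarrow1+xK[[x]],\qquad(\lambda_m)_m\longmapsto\prod_m\AH(\lambda_m,x^m)\bmod p
\end{equation}
is an isomorphism. For $v:A\to\QQ$, comparing logarithms gives
\begin{equation}\label{eq:Pi}
\Pi(v):=\prod_{p\nmid j}\prod_{a_2}(1-[\zeta(a_2)]x^j)^{v(j/N,a_2)}=\prod_{p\nmid m}\AH(\lambda_m(v),x^m)
\end{equation}
in $W[1/p][[x]]$, where
\[m\lambda_m(v)=\sum_{jr=m}j\sum_{a_2}v(j/N,a_2)[\zeta(ra_2)].\]
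If $e$ is $p$-integral, then $\Pi(\tilde e)$ reduces to $(G^e)^*$, because $1-y^p=(1-y)^p$ in characteristic~$p$. Apply this to a multiple $p^ie$ and use~\eqref{eq:AH}. For any~$e$, we find that $(G^e)^*\in K[[x]]$ if and only if $\Theta_m(1,1)=0$ for all $m$ prime to~$p$.

The value $\Theta_m(g,h)$ is $g$ times the value $\Theta_m(1,1)$ for the function $e(ga_1,h^{-1}a_2)$. In particular it vanishes for $e\in\cR$.

(1) Let $N_0=p^iN$ with $i>0$ be a period of~$\Phi$. Suppose that all $\Theta_m(1,1)$ vanish. Choose distinct primes $\ell_1,\ldots,\ell_4$, not dividing~$m$, that are congruent to $g,h,gh,g^2$ modulo~$N_0$. Then
\begin{align*}
\Theta_m(g,h)+\Theta_m(h,g)&=\Theta_{m\ell_1\ell_2}(1,1)-\Theta_{m\ell_3}(1,1)=0,\\
\Theta_m(g,g)&=\Theta_{m\ell_1^2}(1,1)-\Theta_{m\ell_4}(1,1)=0.
\end{align*}

Conversely, assume~(d). If $m\nmid L^2$, then choose a prime $\ell$ with $\ell^{2k+1}\mid m$, where $k=v_\ell(L)$. Choose $\ell'\equiv1\bmod\ell^k$ with $\ell'\equiv\ell\bmod N_0/\ell^k$. We claim that
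\[\Theta_m(g,h)-\Theta_{m/\ell}(\ell'g,h)-\Theta_{m/\ell}(g,\ell'h)+\Theta_{m/\ell^2}(\ell'g,\ell'h)=0,\]
where terms with a non-integral index or argument are omitted. The left hand side is the sum over $jr=m$ of
\[\Phi(gj,hr)-\Phi(g\ell'j/\ell,hr)-\Phi(gj,h\ell'r/\ell)+\Phi(g\ell'j/\ell,h\ell'r/\ell).\]
Here $\ell^{k+1}$ divides $j$ or~$r$. So $\ell'j/\ell\equiv j$ or $\ell'r/\ell\equiv r$ modulo~$N_0$, and the terms cancel in pairs. By induction on~$m$, the claim shows that all $\Theta_m$ are alternating. In particular $\Theta_m(1,1)=0$.

(2) One direction is clear. Suppose that all $\Theta_m$ vanish. By (b) we may assume that $e$ is even. Choose an even $v:A\to\ZZ[1/p]$ with $v\equiv\tilde e\bmod\ZZ_{(p)}$. If $p\nmid N$, then $\tilde e(0)=0$, and we take $v(0)=0$. By~\eqref{eq:Pi}, the series $\Pi(v(ga_1,ha_2))$ with $g,h\in(\ZZ/N\ZZ)^*$ lie in $W[[x]]$. They have coefficients in $\ZZ[1/p,\mu_L]$ and are permuted by the Galois group. So their coefficients are algebraic integers. Note that
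\begin{equation}\label{eq:inverse}
e(a)=\tilde e(a)-p\,\tilde e(pa).
\end{equation}

If $p\nmid N$, then the complex series $(G^v)^*$ is $\prod_{i\geq0}\Pi(v(p^ia_1,a_2))(x^{p^i})$, so it is integral. Proposition~\ref{prop:zero} gives $v\in\ZZ^A+\cR$, and \eqref{eq:inverse} gives the result.

If $p\mid N$, then restrict $v$ to $A\setminus pA$ and extend it by zero to a function $v_0$ on $\hat A\supset A$. The complex series $(G^{v_0})^*$ is~$\Pi(v)$. So Proposition~\ref{prop:zero} gives $\pi_*v_0\in\ZZ^A+\cR$. By~\eqref{eq:inverse}, the function $e$ is congruent modulo $\cR$ to the restriction of $\tilde e$ to $A\setminus pA$, and the result follows.
\end{proof}

\begin{corollary}\label{cor:bound}
If $e:A\to\QQ$ is normalised and satisfies (b) and~(d), then $\mathrm{lcm}(2,N)\,e$ is $p$-integral.
\end{corollary}
\begin{proof}
Choose $k\equiv1\bmod N$ prime to~$p$ with $v_p(k-1)=v_p(\mathrm{lcm}(2,N))$. By definition, $\Theta_m(g,kh)=\Theta_m(g,h)$ and $\Theta_m(kg,h)=k\Theta_m(g,h)$. As $\Theta_m$ is alternating, we get $(k-1)\Theta_m=0$. Now apply Proposition~\ref{prop:roots}(2) and Lemma~\ref{lem:normal}(3) to $(k-1)e$.
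\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{All units}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
First let $K=\CC$ or $K=\Fbar$. We claim:
\begin{equation}\label{eq:injective}
\text{if $e:A\to\QQ$ satisfies (b) and $G^e=1$, then $e\in\cR$.}
\end{equation}
We may assume that $e$ is normalised. Apply Proposition~\ref{prop:zero} or Corollary~\ref{cor:bound} to all rational multiples of~$e$. This gives $e=0$, and proves the claim and injectivity.

Let $f$ be a modular unit on~$X$. By Section~\ref{sec:zero} or Proposition~\ref{prop:lift}, we have $f\in K^*G^e$ with $e:A\to\ZZ[1/p]$ normalised and satisfying~(b). For $\gamma\in\Gamma$, the function $e^\gamma$ is normalised and $G^{e^\gamma}=G^e$. So \eqref{eq:injective} gives~(a). As $f\in K((x))$, Lemma~\ref{lem:descent}(2) gives (c) and Proposition~\ref{prop:roots} gives~(d).

Conversely, let $e\in\Lambda$. For $K=\CC$, Proposition~\ref{prop:zero} gives $G^e\in K(X_n)$ for some~$n$, and Lemma~\ref{lem:descent} gives $G^e\in K(X)$. For $p>0$, we have $G^{p^ie}\in K(X_n)$ for suitable $i$ and~$n$. Indeed, if $p\nmid N$, then $p^ie$ satisfies the conditions over~$\CC$ for large~$i$, and we reduce the resulting unit, with $n=N$. If $p\mid N$, then we apply Proposition~\ref{prop:zero} to $p^i\hat e$, with $\hat e$ as in Lemma~\ref{lem:section}, and reduce. By (c) and~(d) we have $G^e\in K((x))$, so again Lemma~\ref{lem:descent} gives $G^e\in K(X)$. In all cases $G^e$ is a modular unit by Lemma~\ref{lem:action}(2).

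The cusps are algebraic over the prime field, so the group of units modulo constants is the same for all algebraically closed fields of one characteristic. For general~$K$, we have $K(X)=\overline K(X)\cap K((x))$ by linear disjointness. The coefficients of $G^e$ lie in $K(\mu_L)$, and $\sigma$ acts on them by replacing $e$ with $e(a_1,\sigma^{-1}a_2)$. By~\eqref{eq:injective}, they lie in $K$ if and only if the second equality in (a) holds.
\end{proof}

\subsection{The denominators}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Part (1) is Corollary~\ref{cor:bound}.

(2) By (1) we may assume $s>0$. Let $e\in\Lambda$. The value $\Theta_m(g,h)$ depends on $h$ only modulo~$L$. As $\Theta_m$ is alternating, the same holds for~$g$. If $p^i\equiv-1\bmod L$, then $\Theta_m(g,-h)=\varphi^i\Theta_m(g,h)$, and hence also $\Theta_m(-g,h)=\varphi^i\Theta_m(g,h)$. It follows that $\Theta_m(-g,-h)=\Theta_m(g,h)$. On the other hand, (b) gives $\Theta_m(-g,-h)=-\Theta_m(g,h)$. So $\Theta_m=0$, and $e$ is integer-valued by Proposition~\ref{prop:roots}(2).

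Now suppose $-1\notin\langle p\rangle\subset(\ZZ/L\ZZ)^*$. Let $\theta:\ZZ/L\ZZ\to\ZZ$ be $1$ on $\langle p\rangle$, $-1$ on $-\langle p\rangle$, and $0$ elsewhere. Write $\theta(r)=\sum_{a_2}\beta(a_2)[\zeta(ra_2)]$. By Fourier inversion, $\beta$ is odd, invariant under~$p$, and $\ZZ_p$-valued. For $p\nmid j$, let $e_1(j/N,a_2)$ be the residue of least absolute value of
\[j^{-1}\bigl(\theta(j)\delta_0(a_2)-\beta(a_2)\bigr)\pmod{p^s}.\]
Let $e_1$ be zero on~$pA$, and put $e=p^{-s}e_1$.

The function $e$ changes sign under $-1$ on~$A_p$, and also under $-1$ on the prime-to-$p$ part of~$A$. So it satisfies~(b). It satisfies (a) for $M=1$ and $K=\FF_p$, hence for all $M$ and~$K$. We have $\Phi(j,r)=p^{-s}(\theta(j)-\theta(r))$. So (d) holds, and $\Theta_1(1,-1)$ has order~$p^s$.

We claim that $No_{1,0}(e)$ is $p$-integral. The terms with $a_2\neq0$ cancel, so it equals $\frac L4\sum_{0\leq j<N}e_1(j/N,0)\BB(j/N)$. Write $j=j_0+p^sj_1$ with $0\leq j_0<p^s$. Then
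\[\BB(j/N)\equiv\BB(j_0/N)+2j_0j_1/(LN)\pmod{\ZZ_{(p)}}.\]
For fixed~$j_0$, both $e_1(j/N,0)$ and $\theta(j)$ sum to zero over~$j_1$. For $p\nmid j$ we have $j_0e_1(j/N,0)\equiv\theta(j)\bmod p^s$. So it suffices to show that $\sum_{p\nmid j}\theta(j)j_1=0$. Indeed,
\[p^s\sum_{p\nmid j}\theta(j)j_1=\sum_{p\nmid j}\theta(j)j=\sum_{0\leq j<N}\theta(j)j-p\sum_{0\leq j<N/p}\theta(j)j=0,\]
because $\sum_{0\leq j<kL}\theta(j)j$ is proportional to~$k$. This proves the claim.

So a multiple of $e$ by an integer prime to $p$ satisfies~(c). The linear forms in (c) vanish on~$\cR$, as they are orders of series~$G^{e^\gamma}$. Normalising therefore gives an element of~$\Lambda$, whose order in $\mathcal E$ is~$p^s$.

(3) Here $\cR$ is spanned by one even function. So $e\in\Lambda$ is even, with $e(0)=e(P)=0$. By~(a), $e(a_1,a_2)$ does not depend on $a_1$ if $a_2\neq0$. By~(1), $2e$ is integer-valued. Let $\alpha(j)$ and $\beta(a_2)$ be $2e(j/N,0)$ and $2e(0,a_2)$ modulo~$2$, and put $\beta^\vee(r)=\sum\beta(a_2)\zeta(ra_2)$. Then $\Phi(j,r)=\frac12(\alpha(j)+\beta^\vee(r))$ and $\alpha(0)=\beta^\vee(0)=0$. So (d) is equivalent to $\alpha=\beta^\vee$, which implies $\alpha(2j)=\alpha(j)^2=\alpha(j)$. Thus $e\mapsto\alpha$ embeds $\mathcal E$ in the group of functions $(\ZZ/N\ZZ)^*/\langle-1,2\rangle\to\FF_2$ that vanish at~$1$.

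Conversely, take such an~$\alpha$ and extend it by $\alpha(0)=0$. Its inverse Fourier transform $\beta$ is $\FF_2$-valued, even, invariant under~$2$, and zero at~$0$. Lifting $\alpha$ and $\beta$ to $\{0,1\}$ gives a normalised $e$ satisfying (a), (b) and~(d). Summing over non-zero elements up to sign, we have $\sum\alpha(j)=\sum\beta(a_2)$ in~$\FF_2$. Hence $\sum_ae(a)$ is an even integer. Since
\[N\BB(j/N)=N/6+j(j-N)/N\qquad(0\leq j<N)\]
and $j(j-N)$ is even, we get $4No_{1,0}(e)\in\ZZ_{(2)}$. For the exponent function of~$H_2$, the number $4No_{1,0}$ is a unit of $\ZZ_{(2)}$. Adding an integer multiple of that function makes $No_{1,0}(e)$ integral at~$2$. An odd multiple of the result then lies in~$\Lambda$ and maps to~$\alpha$.
\end{proof}

\subsection{The balanced functions}\label{sec:balanced}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
For $p=0$, a function is balanced if and only if its divisor is cuspidal and defined over~$\QQ$, so this is Streng's theorem. Let $p>0$. The cusps and the supersingular points are defined over~$\Fbar$, so we may assume $K=\Fbar$.

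We view functions $e$ on $\ZZ/N\ZZ$ as functions on $A$ supported on~$\langle P\rangle$. Put $\Sigma(e)=\sum_je(j)$. Then
\begin{equation}\label{eq:order}
No_{1,0}(e)=\frac N{24}\Sigma(e)+\frac1{4N}\sum_{j=0}^{N-1}e(j)j(j-N).
\end{equation}
Call $e:\ZZ/N\ZZ\to\ZZ$ \emph{admissible} if it is even, $2\mid e(0)$, $24\mid\Sigma(e)$, and \eqref{eq:order} is an integer. The number $j(j-N)$ is even for odd~$N$, and is $(1-N)j^2$ modulo $2N$ for even~$N$. Hence $S$ consists of the $G^e$ with $e$ admissible and $e(0)=0$. The exponent function $e_u$ of \eqref{eq:u} is admissible with $e_u(0)=-2$. So $\langle S,u\rangle$ consists of all $G^e$ with $e$ admissible.

For $e:\ZZ/N\ZZ\to\QQ$ we have $m\lambda_m(\tilde e)=\sum_{j\mid m}j\tilde e(j)$ in~\eqref{eq:Pi}. So $(G^e)^*$ determines the numbers $\tilde e(j)$ for integers $j$ prime to~$p$, and it lies in $K[[x]]$ if and only if they are $p$-integral. If $p\nmid N$, then these numbers determine~$e$, by~\eqref{eq:inverse}. If $p\mid N$, then they vanish if and only if $e=r_\psi:=r_{p,\psi}$ with $\psi$ supported on $p\ZZ/N\ZZ$, and then $\psi=\tilde e$. Moreover,
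\begin{equation}\label{eq:saturated}
\text{if $r_\psi$ is integer-valued, then so is $\psi$.}
\end{equation}
At $p$ this follows from $\psi=\tilde r_\psi$. Away from $p$ it follows from $p\psi(pj)\equiv\psi(j)\bmod\ZZ$, by induction on the power of $p$ in the positive integer~$j$.

\emph{The rank.} By Lemma~\ref{lem:action}, the elements of $S$ are balanced, and so is $u$ if $p\mid N$. A balanced function is determined up to a constant by its orders at the cusps, since its divisor has degree zero. If $p\nmid N$, then there are $\lfloor N/2\rfloor+1$ types and one relation among the orders. If $p\mid N$, then only types prime to $p$ occur. So the stated ranks are upper bounds. They are attained, because the $H_k$ with $k\leq N/2$, taken with $p\nmid k$ if $p\mid N$, are independent by the previous paragraph. Thus every balanced function is a constant times some $f=G^e$, with $e:\ZZ/N\ZZ\to\QQ$ even and $e(0)=0$.

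\emph{Integrality.} We first show $e\in\ZZ[1/p]^A+\cR$. If $p\nmid N$, then this follows from Proposition~\ref{prop:lift} and~\eqref{eq:injective}. Let $p\mid N$. Lemma~\ref{lem:action}(2) gives $w(e)\in2\ZZ[1/p]$. The complex function $H_{(0,1/p)}$ reduces to~$\eta^2$. It has level $12p^2$, and its $12p$th power has level~$p$. So its $p^3$th power has level $pn_0$, where $n_0$ is the prime-to-$p$ part of~$12$. Hence a $p$-power of $f\eta^{-w(e)}$ is a modular unit on~$X_{Nn_0}$, with $\Gamma(N)$-invariant divisor. Again Proposition~\ref{prop:lift} and \eqref{eq:injective} apply.

The normalisation $e'$ of $e$ is thus $\ZZ[1/p]$-valued, and it is fixed by all automorphisms of $A$ that fix~$P$. So $e'(j/N,a_2)$ depends only on the order $\nu$ of $a_2$ and on $j$ modulo~$N/\nu$. From
\[\prod_{\ord(a_2)=\nu}(1-\zeta(a_2)x^j)=\prod_{i\mid\nu}(1-x^{ij})^{\mu(\nu/i)}\]
we get $f^*=(G^{e''})^*$ with $e'':\ZZ/N\ZZ\to\ZZ[1/p]$. Also $f^*\in K[[x]]$, so the $\tilde e(j)$ with $p\nmid j$ are $p$-integral. If $p\nmid N$, then it follows that $e=e''$ is integer-valued.

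If $p\mid N$, then the class of $e$ modulo the $r_\psi$ has a $\ZZ[1/p]$-valued representative and, by~\eqref{eq:inverse}, a $\ZZ_{(p)}$-valued one. So it has an integer-valued representative~$e_1$. By \eqref{eq:saturated}, we have $e_1-e_1^-=r_\psi$ with $\psi$ odd and integer-valued. Write $\psi=\psi_1-\psi_1^-$ with $\psi_1$ integer-valued on $p\ZZ/N\ZZ$, and replace $e$ by $e_1-r_{\psi_1}$. Now $e$ is even and integer-valued, though $e(0)$ may be non-zero.

\emph{The congruences.} The number \eqref{eq:order} is an integer, since $f\in K((x))$. By Lemma~\ref{lem:descent}(2), the number $o_{L,1}(e)=\frac14\sum e(j)\BB(j/p^s)$ is in $\ZZ[1/p]$. Pairing $j$ with~$-j$ shows that it is congruent to $\Sigma(e)/24$ modulo $\ZZ[1/p]$. So $\Sigma(e)\in24\ZZ[1/p]$. If $p\nmid N$, then the last term of \eqref{eq:order} is $p$-integral, so $24\mid\Sigma(e)$ and $f\in S$. This proves~(1).

Let $p\mid N$. We have
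\begin{equation}\label{eq:rpsi}
r_\psi(0)=(1-p)\psi(0),\qquad\Sigma(r_\psi)=(1-p^2)\Sigma(\psi).
\end{equation}
So we can add a multiple of $r_{\delta_0}$ to get $24\mid\Sigma(e)$. If $p$ is odd, then $w(e)\in2\ZZ[1/p]$ shows that $e(0)$ is even. Suppose that $p=2$ and $e(0)$ is odd. Then $e(N/2)$ is odd, so the integrality of \eqref{eq:order} forces $4\mid N$. Adding $r_\psi$ with $\psi=\delta_0-\delta_{N/2}$ then makes $e(0)$ even. Now $e$ is admissible, so $\mathcal B=K^*\langle S,u\rangle$.

\emph{The index.} If $u^i\in K^*S$, then $ie_u-r_\psi$ is admissible and zero at $0$ for some~$\psi$. By \eqref{eq:saturated} and~\eqref{eq:rpsi}, this gives $(p-1)\mid2i$. Conversely, let $i=\max\{1,(p-1)/2\}$. We may take $\psi=\delta_0$ if $p\geq5$, $\psi=\delta_0+\delta_3+\delta_{-3}$ if $p=3$, and $\psi=2\delta_0-\delta_2-\delta_{-2}$ if $p=2$.
\end{proof}

\section{Two by-products}\label{sec:bonus}

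The \emph{cuspidal group} of a curve is the group of classes of geometric divisors of degree zero that are supported on the cusps.

\subsection{The class number of the Igusa curve}

\begin{corollary}
For $p\geq5$, the cuspidal group of $X^1(p)$ over $\Fbar$ has order
\[\frac{\gcd(12,p-1)}{p-1}\cdot p\prod_\chi\frac14|B_{2,\chi}|,\]
where $\chi$ runs over the non-trivial even characters modulo~$p$, and $B_{2,\chi}=p\sum_j\chi(j)\BB(j/p)$.
\end{corollary}
\begin{proof}
In characteristic $p$ there is one cusp of each non-zero type, with local parameter~$q^{1/p}$, and there are no other cusps. So every modular unit is balanced. In characteristic zero there is also one cusp of each non-zero type, with the same parameter. Their differences generate a group of order $p\prod_\chi\frac14|B_{2,\chi}|$, by the formula of Klimek and Kubert--Lang \cite[Chapter~6, Theorem~3.4]{KL}. Up to constants, the units supported on these cusps are the $G^e$ with $e$ admissible and $e(0)=\Sigma(e)=0$.

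By Section~\ref{sec:balanced}, the units in characteristic $p$ are, up to constants, the $G^e$ with $e$ admissible and $w(e)=0$, that is, $\Sigma(e)=(p+1)e(0)$. Here $e$ is unique up to integer multiples of the admissible function~$r_{\delta_0}$. So $e(0)\bmod(p-1)$ is well defined, and it vanishes exactly on the reductions of the units above.

The conditions $2\mid e(0)$ and $24\mid(p+1)e(0)$ say that $\gcd(12,p-1)$ divides~$e(0)$. Every such value occurs. Indeed, choose $e(\pm1)$ so that $w(e)=0$. Then \eqref{eq:order} is in $\frac1p\ZZ$, and we make it integral with a power of $H_2/H_1$, for which \eqref{eq:order} is $(3-p)/(2p)$. So the reductions have index $(p-1)/\gcd(12,p-1)$.
\end{proof}

For $p=11,13,17$ the orders are $1,19,146$. The corresponding orders in characteristic zero are $5,19,584$.

\subsection{Reduction modulo two}

\begin{corollary}\label{cor:two}
Let $N\geq5$ be prime, and let $\rho$ be the number of primes above $2$ in $\QQ(\mu_N)^+$. On the cuspidal group of $X^1(N)$ over~$\overline\QQ$, reduction modulo a prime above $2$ has kernel $(\ZZ/2\ZZ)^{\rho-1}$.
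\end{corollary}
\begin{proof}
Reduction is a bijection on the cusps and preserves the divisors of units. So the kernel is the quotient of $\Lambda$ for $\overline\FF_2$ by $\Lambda$ for~$\CC$. Over~$\overline\FF_2$, the three numbers in (c) are automatically integers, since the order in $q$ of a function on $X_N$ at a cusp lies in $\frac1N\ZZ$. Hence $\Lambda$ for $\CC$ consists of the integer-valued elements of $\Lambda$ for~$\overline\FF_2$. Now apply Theorem~\ref{thm:three}(3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP} A.~Betina, M.~Dimitrov and A.~Pozzi, \emph{On the failure of Gorensteinness at weight 1 Eisenstein points of the eigencurve}, arXiv:1804.00648.

\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025); arXiv:2109.09040.

\bibitem{DvH} M.~Derickx and M.~van Hoeij, \emph{Gonality of the modular curve $X_1(N)$}, J. Algebra 417 (2014), 52--71.

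\bibitem{KM} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton University Press, 1985.

\bibitem{KubertDist} D.~S.~Kubert, \emph{The universal ordinary distribution}, Bull. Soc. Math. France 107 (1979), 179--202.

\bibitem{Kubert} D.~S.~Kubert, \emph{The square root of the Siegel group}, Proc. London Math. Soc. (3) 43 (1981), 193--226.

\bibitem{KL} D.~S.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss. 244, Springer, 1981.

\bibitem{Lupoian} E.~Lupoian, \emph{Modular units on $X_1(p)$ and quotients of the cuspidal group}, arXiv:2502.04084.

\bibitem{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\QQ$}, Invent. Math. 76 (1984), 179--330.

\bibitem{NNWZZ} F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem{Shimura} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

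\bibitem{Streng} M.~Streng, \emph{Generators of the group of modular units for $\Gamma^1(N)$ over the rationals}, Ann. H. Lebesgue 6 (2023), 95--116.

\bibitem{Yang} Y.~Yang, \emph{Modular units and cuspidal divisor class groups of $X_1(N)$}, J. Algebra 322 (2009), 514--553.

\end{thebibliography}
\end{document}
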